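\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\des{des}
\DeclareMathOperator\maj{maj}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Counting lattice paths by crossings, descents and major index:\\ short proofs by removing the last step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of two theorems of Elizalde, which enumerate lattice paths that cross a line at least $r$ times, and pairs of lattice paths that cross each other at least $r$ times, by descents and major index. The original proofs compose bijections on two-rowed arrays. Here each theorem follows, in full generality, from an induction that removes one step at a time. On a suitable set of endpoints, the condition on crossings leaves the usual recurrence for paths unchanged. It enters only through a boundary condition, which we read off from a product.
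\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

The enumeration of lattice paths by descents and major index goes back to MacMahon~\cite{Mac}; see also F\"urlinger and Hofbauer~\cite{FH}. These statistics are not respected by reflecting part of a path, or by exchanging parts of two paths. To get around this, Krattenthaler and Mohanty~\cite{KM} and Krattenthaler~\cite{Krat-nonint} carried out analogous operations on two-rowed arrays, which record the coordinates of the turns. In this way they counted paths in a strip and tuples of non-intersecting paths.

Elizalde brought in the number of crossings. In~\cite{part1} he counted paths crossing a line, and pairs of paths crossing each other, by major index, and in~\cite{part2} he refined both results by the number of descents. The proofs in~\cite{part2}, which are the only complete ones that we know of, extend the notion of crossing to arrays with rows of unequal lengths and to pairs of such arrays. They then compose involutions from four families, treating nine configurations of endpoints for single paths and four for pairs.

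The purpose of this paper is to give simpler proofs of both theorems of~\cite{part2}. The idea is easiest to describe for a single path. The $r$th crossing takes the path to a known side of the line, so we consider only endpoints that are on the line or on the opposite side. If the last step lies within this closed half-plane, removing it does not affect whether there are at least $r$ crossings, and we get the same recurrence as for unrestricted paths. If the last step enters the half-plane from outside, then by parity the path has at least $r$ crossings exactly when it has at least $r-1$. It remains to check that the claimed formulas have these two properties, and this is quick once they are written as coefficients of a product. The same argument applies to pairs of paths. Unlike the proofs in~\cite{part2}, ours are not bijective.

Induction on the last step has been considered before. Seo and Yee~\cite[Lemma~2.1]{SeoYee} used it to prove a result on ballot paths that, as noted in~\cite{part1}, is equivalent to Case~V of Theorem~\ref{thm:line} below with $t=1$. Elizalde~\cite[Section~3]{part2} remarks that all of Theorem~\ref{thm:line} could be proved in this way, by splitting each of its nine cases in two and often further. He does not carry this out, and he notes that an inductive proof for pairs is much less clear. Our contribution is an inductive statement for pairs (Proposition~\ref{prop:pairs}), and one for single paths that avoids this splitting (Proposition~\ref{prop:line}).

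Several other ingredients come from earlier work. The functions $g_k$ below are the generating functions of the two-rowed arrays of~\cite{KM,Krat-nonint}. The point $O^*$ in Section~\ref{sec:proofs-single} is the usual mirror point of the reflection principle, and Lemma~\ref{lem:match} is an algebraic counterpart of the exchange of rows in~\cite{KM}. Finally, the separation by the first step in Case~IX and the use of Equation~\eqref{eq:consecutive} follow~\cite{part2}. No result of~\cite{part1,part2} is assumed.

\subsection{Preliminaries}

All our paths lie in $\Z^2$ and have steps $N=(0,1)$ and $E=(1,0)$. The vertices of a path $P$ are $P_0,P_1,\dots$, and $P_i$ is a {\em descent} if the path enters it by an $E$ and leaves it by an $N$. Let $\des(P)$ be the number of descents, and let the {\em major index} $\maj(P)$ be the sum of their indices $i$. The {\em weight} of $P$ is $t^{\des(P)}q^{\maj(P)}$. The weight of a pair of paths is the product of their weights, and the weight of a set is the sum of the weights of its elements. By convention, the last step of a path of length zero is $N$.

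We write $\qbin{M}{n}=\prod_{i=1}^n\frac{1-q^{M-n+i}}{1-q^i}$ for $0\le n\le M$, and $\qbin{M}{n}=0$ for all other integers $M,n$. It is immediate from this definition that, for $M\ge1$ and $n\in\Z$,
\begin{equation}\label{eq:pascal}
\qbin{M-1}{n}=\frac{1-q^{M-n}}{1-q^M}\qbin{M}{n},\qquad
\qbin{M-1}{n-1}=\frac{1-q^{n}}{1-q^M}\qbin{M}{n}=\qbin{M}{n}-q^n\qbin{M-1}{n}.
\end{equation}
The only result that we quote is the $q$-binomial theorem~\cite[Theorem~3.3]{Andrews}: for $M\ge0$,
\begin{equation}\label{eq:qbinthm}
\prod_{i=0}^{M-1}(1+q^iz)=\sum_{n\ge0}q^{n(n-1)/2}\qbin{M}{n}z^n.
\end{equation}

Section~\ref{sec:main} states the two theorems, and Section~\ref{sec:ingredients} contains two lemmas that are common to both proofs. Single paths are treated in Section~\ref{sec:proofs-single} and pairs in Section~\ref{sec:proofs-pairs}. These last two sections are independent of each other.

\section{Main results}\label{sec:main}

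\subsection{Paths crossing a line}

Fix $a,b\ge0$ and $\ell\in\Z$, and let $L$ be the line $y=x+\ell$. A {\em crossing} of $L$ by a path is a vertex on $L$ that lies between two steps of the same type. Let $G^{\ge r}=G^{\ge r,\ell}_{a,b}(t,q)$ be the weight of the set of paths from $O=(0,0)$ to $(b,a)$ with at least $r$ crossings of $L$. (In~\cite{part2} the steps $N$ and $E$ are drawn as $(1,1)$ and $(1,-1)$, so that $L$ becomes the horizontal line at height $\ell$.)

To state the formulas compactly, define $K_j$ for all $j\in\Z$ by setting, for $m\in\Z$,
\begin{align*}
K_{2m}&=\sum_{n\ge0}t^nq^{n^2+m(m-\ell-1)}\qbin{a}{n+m}\qbin{b}{n-m},\\
K_{2m-1}&=\sum_{n\ge0}t^nq^{n^2+m(m-\ell-1)}\qbin{a-\ell-1}{n-m}\qbin{b+\ell+1}{n+m}.
\end{align*}
The cases below are numbered as in~\cite{part2}, where each $K_j$ is written out.

\begin{theorem}[{\cite[Theorem~2.1]{part2}}]\label{thm:line}
The following hold for all $m\ge0$.
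\begin{enumerate}[I.]
\item If $0<\ell<a-b$, then $G^{\ge2m+1}=G^{\ge2m}=K_{-2m}$.
\item If $0>\ell>a-b$, then $G^{\ge2m+1}=G^{\ge2m}=K_{2m}$.
\item If $0>\ell<a-b$, then $G^{\ge2m+2}=G^{\ge2m+1}=K_{2m+1}$.
\item If $0<\ell>a-b$, then $G^{\ge2m+2}=G^{\ge2m+1}=K_{-2m-1}$.
\item If $0=\ell<a-b$, then $G^{\ge2m}=K_{-2m}$ and $G^{\ge2m+1}=K_{2m+1}$.
\item If $0=\ell>a-b$, then $G^{\ge2m}=K_{2m}$ and $G^{\ge2m+1}=K_{-2m-1}$.
\item If $0<\ell=a-b$, then $G^{\ge2m}=K_{-2m}$ and $G^{\ge2m+1}=K_{-2m-1}$.
\item If $0>\ell=a-b$, then $G^{\ge2m}=K_{2m}$ and $G^{\ge2m+1}=K_{2m+1}$.
\item If $0=\ell=a-b$ (and $a\ge1$, so that the fractions are defined), then
\begin{align*}
G^{\ge2m}&=\sum_{n\ge0}t^nq^{n^2+m(m+1)}\frac{1-q^{a-2m}}{1-q^a}\qbin{a}{n+m}\qbin{a}{n-m},\\
G^{\ge2m+1}&=\sum_{n\ge0}t^nq^{n^2+m(m+1)}\frac{1-q^{a+2(m+1)}}{1-q^a}\qbin{a}{n+m+1}\qbin{a}{n-m-1}.
\end{align*}
\end{enumerate}
\end{theorem}

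\subsection{Pairs of paths crossing each other}

Consider a maximal run of consecutive common vertices of two paths, possibly a single vertex. The run is a {\em crossing} if it contains no endpoint of either path, and each path enters and leaves it by steps of the same type. Let $H^{\ge r}_{A\to B,A'\to B'}$ be the weight of the set of pairs $(P,Q)$ with at least $r$ crossings, where $P$ goes from $A$ to $B$ and $Q$ goes from $A'$ to $B'$.

Write $(x,y)\prec(x',y')$ if $x<x'$ and $y>y'$, and write $(x,y)\preceq(x',y')$ if $x\le x'$ and $y\ge y'$. For points $A_i=(x_i,y_i)$ and $B_i=(u_i,v_i)$, let
\begin{multline*}
f_{k,A_1,A_2,B_2,B_1}\\
=q^{k(k+x_2-x_1)}\left(\sum_{n\ge0}t^nq^{n(n+k)}\qbin{u_2-x_1}{n}\qbin{v_2-y_1}{n+k}\right)
\left(\sum_{n\ge0}t^nq^{n(n-k)}\qbin{u_1-x_2}{n}\qbin{v_1-y_2}{n-k}\right).
\end{multline*}

\begin{theorem}[{\cite[Theorem~2.2]{part2}}]\label{thm:pairs}
Let $A,B,A_1,A_2,B_1,B_2\in\Z^2$, where $A_1\prec A_2$, $B_1\prec B_2$ and $x_1+y_1=x_2+y_2$. For all $m,r\ge0$,
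\begin{align}
H^{\ge2m+1}_{A_1\to B_2,A_2\to B_1}=H^{\ge2m}_{A_1\to B_2,A_2\to B_1}&=f_{2m,A_1,A_2,B_2,B_1},\label{eq:switched}\\
H^{\ge2m+2}_{A_1\to B_1,A_2\to B_2}=H^{\ge2m+1}_{A_1\to B_1,A_2\to B_2}&=f_{2m+1,A_1,A_2,B_2,B_1},\label{eq:same}\\
H^{\ge r}_{A\to B_1,A\to B_2}&=f_{r,A,A,B_2,B_1},\label{eq:A}\\
H^{\ge r}_{A_1\to B,A_2\to B}&=f_{r,A_1,A_2,B,B},\label{eq:B}\\
H^{\ge r}_{A\to B,A\to B}&=\begin{cases}f_{0,A,A,B,B}&\text{if }r=0,\\
2\sum_{j\ge1}(-1)^{j-1}f_{r+j,A,A,B,B}&\text{if }r\ge1.\end{cases}\label{eq:AB}
\end{align}
\end{theorem}

\section{Proof ingredients}\label{sec:ingredients}

\subsection{Sign changes}

In both problems, crossings will be the sign changes of an integer sequence $h=(h_0,\dots,h_p)$ with $h_0\ge0$ and $|h_i-h_{i-1}|\le1$ for all $i$. Let $\chi$ be the number of sign changes of $h$, ignoring zeros, and let $\sigma$ be the number of sign changes of $(1,h_0,\dots,h_p)$. Thus $\sigma=\chi+1$ if the first nonzero term of $h$ is negative, and $\sigma=\chi$ otherwise. Working with $\sigma$ lets us treat $h_0=0$ and $h_0>0$ together.

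\begin{lemma}\label{lem:signs}
Let $r\ge0$, and suppose that $(-1)^rh_p\le0$.
\begin{enumerate}[(a)]
\item If $\sigma\ge r\ge1$, then there are $i<j$ with $h_i=h_j=0$ and $h_{i+1}\ne0$.
\item If $p\ge1$, then deleting $h_p$ does not affect whether $\sigma\ge r$.
\item If $p\ge1$ and $(-1)^rh_{p-1}>0$, then $\sigma\ge r$ is equivalent to $\sigma\ge r-1$.
\item If one of $h_0,h_p$ is nonzero, then $\sigma\ge r$ is equivalent to $\chi\ge r$. If both are nonzero, it is also equivalent to $\chi\ge r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $r$th sign change of $(1,h_0,\dots,h_p)$ is completed by a term $h_{i+1}$ of sign $(-1)^r$ with $h_i=0$. Since $h_p$ does not have this sign, (a) and (b) follow.

The last nonzero term has sign $(-1)^\sigma$. In (c) this term is $h_{p-1}$, so $\sigma\ne r-1$. In (d), if $h_0\neq0$ then $\sigma=\chi$. If $h_p\ne0$ then $\sigma\ne r$, and the claims follow because $\sigma-1\le\chi\le\sigma$.
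\end{proof}

\subsection{The last-step recurrence}

Let $A=(x,y)$ with $x+y=0$, and let $B=(u,v)$. On any path starting at $A$, the vertex $B$ has index $u+v$. For $s\in\{N,E\}$, let $F^s(B)$ be the weight of the set of paths from $A$ to $B$ with last step $s$. Removing this step gives, for $B\ne A$,
\begin{equation}\label{eq:rec}
F^s(B)=\begin{cases}
F^N(B-E)+F^E(B-E)&\text{if }s=E,\\
F^N(B-N)+tq^{u+v-1}F^E(B-N)&\text{if }s=N.
\end{cases}
\end{equation}
We need other solutions of this recurrence. If $u\ge x$ and $v\ge y$, define $g_k(A,B)$ for $k\in\Z$ by
\begin{equation}\label{eq:product}
\sum_{k}g_k(A,B)\,z^k=\prod_{x<i\le u}(1+tq^i/z)\prod_{y\le j<v}(1+q^jz),
\end{equation}
and otherwise let $g_k(A,B)=0$. Expanding both products by~\eqref{eq:qbinthm} and using $x+y=0$, we have in all cases
\begin{equation}\label{eq:explicit}
g_k(A,B)=q^{k(k-1)/2+ky}\sum_{n\ge0}t^nq^{n(n+k)}\qbin{u-x}{n}\qbin{v-y}{n+k}.
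\end{equation}
We split $g_k$ into two parts:
$$g_k^E(A,B)=g_k(A,B-E),\qquad g_k^N(A,B)=g_k(A,B)-g_k(A,B-E).$$

\begin{lemma}\label{lem:g}
Let $k\in\Z$ and $s\in\{N,E\}$.
\begin{enumerate}[(a)]
\item We have $g_k^s(A,B)=0$ unless $u-x\ge\max(0,-k)$ and $v-y\ge\max(0,k)$.
\item If $u>x$, then $g_k^N(A,B)=tq^u\,g_{k+1}^E(A,B)$.
\item The functions $g_k^N(A,\cdot)$ and $g_k^E(A,\cdot)$ satisfy~\eqref{eq:rec} for $s=E$. They satisfy it for $s=N$ provided that $u>x$ and that either $v>y$ or $k\ge0$.
\item The set of paths from $A$ to $B$ with last step $s$ has weight $g_0^s(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $A$ from the notation. Part (a) comes from the range of powers of $z$ in~\eqref{eq:product}, and (b) from splitting off the factor $1+tq^u/z$.

Part (c) for $s=E$ holds by definition, so let $s=N$. If $v>y$, we use (b) and split off the factor $1+q^{v-1}z$:
\begin{align*}
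g_k^N(B)=tq^ug^E_{k+1}(B)&=tq^u\left(g^E_{k+1}(B-N)+q^{v-1}g^E_k(B-N)\right)\\
&=g_k^N(B-N)+tq^{u+v-1}g_k^E(B-N).
\end{align*}
If $v\le y$ and $k\ge0$, both sides of~\eqref{eq:rec} vanish by (a) and (b).

Part (d) is clear if $u\le x$ or $v<y$, and otherwise it follows from (c) by induction on $u+v$.
\end{proof}

\section{Proofs for paths crossing a line}\label{sec:proofs-single}

\subsection{Matching along the line}

Let $O^*=(-\ell-1,\ell+1)$ and $c=tq^{-\ell}$. For $m\in\Z$ and $s\in\{N,E\}$, define
$$K^s_{2m}(B)=c^{m}g^s_{2m}(O,B),\qquad K^s_{2m-1}(B)=c^{-m}g^s_{-2m}(O^*,B).$$
Replacing $n$ in~\eqref{eq:explicit} with $n-m$ and $n+m$, respectively, shows that $K_j=K_j^N(B)+K_j^E(B)$ for $B=(b,a)$.

\begin{lemma}\label{lem:match}
If $B=(u,v)$ lies on $L$ and $u,v>0$, then $K^E_{2m}(B)=K^E_{2m-1}(B)$ and $K^N_{2m+1}(B)=K^N_{2m}(B)$ for all $m\in\Z$.
\end{lemma}

\begin{proof}
By~\eqref{eq:product}, the generating functions of $g_k^E(O,B)$ and $g_k^E(O^*,B)$ are
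$$\prod_{0<i<u}(1+tq^i/z)\prod_{0\le j<v}(1+q^jz)\qquad\text{and}\qquad
\prod_{-\ell\le i<u}(1+tq^i/z)\prod_{\ell<j<v}(1+q^jz).$$
Since $v=u+\ell$, the substitution $z\mapsto c/z$ turns the first into the second. Hence $g^E_{-k}(O^*,B)=c^kg_k^E(O,B)$. The case $k=2m$ is the first identity. For the second, take $k=2m+1$, multiply by $tq^uc^{-m-1}$, and apply Lemma~\ref{lem:g}(b) on both sides.
\end{proof}

\subsection{The induction for single paths}

Choose $\eps\in\{1,-1\}$ with $\eps\ell\le0$; both choices are allowed if $\ell=0$. Define the height of a point $B=(u,v)$ to be $h(B)=\eps(v-u-\ell)$. To a path $P$ starting at $O$ we attach the sequence $h_i=h(P_i)$. Then $h_0\ge0$, and $\chi$ is the number of crossings of $L$. Let $W_r^s(B)$ be the weight of the set of paths from $O$ to $B$ with last step $s$ and $\sigma\ge r$.

\begin{proposition}\label{prop:line}
If $r\ge0$ and $(-1)^rh(B)\le0$, then $W_r^s(B)=K^s_{\eps r}(B)$.
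\end{proposition}

\begin{proof}
For $r=0$ this is Lemma~\ref{lem:g}(d). Let $r\ge1$. We use induction on $r$ and, for fixed $r$, on $u+v$. Let $C$ be the first point of $L$ in the closed first quadrant, so that $C=(-\ell,0)$ if $\eps=1$, and $C=(0,\ell)$ if $\eps=-1$.

\medskip\noindent{\bf Case 1:} $B$ is not strictly northeast of $C$.
We show that both sides vanish. By Lemma~\ref{lem:signs}(a), a path counted by $W_r^s(B)$ would visit $L$ twice, which is impossible. For the right-hand side, Lemma~\ref{lem:g}(a) gives the last column of the following table.
$$\begin{array}{r|c|c|c}
\eps&r&\text{hypothesis on }B&K^s_{\eps r}(B)\ne0\text{ requires}\\ \hline
1&\text{even}&v-u\le\ell&v\ge r\\
1&\text{odd}&v-u\ge\ell&u\ge r-\ell\\
-1&\text{even}&v-u\ge\ell&u\ge r\\
-1&\text{odd}&v-u\le\ell&v\ge r+\ell
\end{array}$$
In each row, the two inequalities would put $B$ weakly northeast of $C+(r,r)$.

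From now on we may assume that $u>\max(0,-\ell)$ and $v>\max(0,\ell)$.

\medskip\noindent{\bf Case 2:} $(-1)^rh(B-s)\le0$.
By Lemma~\ref{lem:signs}(b), $W_r^s(B)$ satisfies~\eqref{eq:rec}. So does $K_{\eps r}^s(B)$, by Lemma~\ref{lem:g}(c). The proviso in that lemma needs checking only for $s=N$ and the point $O^*$, that is, for odd $r$. If $\eps=-1$, the index is $k=r-1\ge0$. If $\eps=1$, then $h(B-N)\ge0$ gives $v\ge u+\ell+1>\ell+1$. The right-hand sides of the two recurrences agree by induction.

\medskip\noindent{\bf Case 3:} $(-1)^rh(B-s)>0$.
Now $B$ lies on $L$, so Lemma~\ref{lem:signs}(c) and the induction on $r$ give
$$W_r^s(B)=W_{r-1}^s(B)=K^s_{\eps(r-1)}(B).$$
We have $s=E$ exactly when $\eps(-1)^r=1$, that is, when the larger of $\eps r$ and $\eps(r-1)$ is even. Thus $K^s_{\eps(r-1)}(B)=K^s_{\eps r}(B)$ by Lemma~\ref{lem:match}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}

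Take $B=(b,a)$ in Proposition~\ref{prop:line} and sum over $s$. We find that the paths with $\sigma\ge r$ have total weight $K_{\eps r}$ whenever
\begin{equation}\label{eq:signs}
\eps\ell\le0\qquad\text{and}\qquad(-1)^r\eps(a-b-\ell)\le0.
\end{equation}

\medskip\noindent{\bf Cases I--VIII.}
By Lemma~\ref{lem:signs}(d), we get $G^{\ge r}=K_{\eps r}$ if one of the inequalities~\eqref{eq:signs} is strict, and also $G^{\ge r+1}=K_{\eps r}$ if both are. These are the stated formulas, with $\eps=-1$ in Cases I, IV and VII, $\eps=1$ in Cases II, III and VIII, $\eps=(-1)^{r+1}$ in Case~V, and $\eps=(-1)^r$ in Case~VI.

\medskip\noindent{\bf Case IX.}
Write $G^{\ge r}=X_r+Y_r$, where $X_r$ and $Y_r$ count the paths that start with $N$ and with $E$, respectively. For $\eps=1$, the paths with $\sigma\ge r+1$ have total weight $X_{r+1}+Y_r=K_{r+1}$. Therefore
$$G^{\ge r}=X_r+(K_{r+1}-X_{r+1}).$$
Deleting the initial $N$ shows that $X_r=G^{\ge r,-1}_{a-1,a}(tq,q)$, which is given by Case~VIII. The coefficients of $t^n$ in the three terms, divided by $q^{n^2+m(m+1)}$, are thus as follows.
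$$\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c}
r&(i,j)&X_r&K_{r+1}&X_{r+1}\\ \hline
2m&(n-m,\,n+m)&q^i\qbin{a}{i}\qbin{a-1}{j}&\qbin{a-1}{i-1}\qbin{a+1}{j+1}&q^{j+1}\qbin{a-1}{i-1}\qbin{a}{j+1}\\
2m+1&(n+m+1,\,n-m-1)&q^i\qbin{a}{i}\qbin{a-1}{j}&\qbin{a}{i}\qbin{a}{j}&q^i\qbin{a-1}{i}\qbin{a}{j}
\end{array}$$
By~\eqref{eq:pascal}, in both rows the corresponding coefficient of $G^{\ge r}$ is
$$q^i\qbin{a}{i}\qbin{a-1}{j}+\qbin{a-1}{i-1}\qbin{a}{j}
=\frac{q^i(1-q^{a-j})+1-q^i}{1-q^a}\qbin{a}{i}\qbin{a}{j}
=\frac{1-q^{a+i-j}}{1-q^a}\qbin{a}{i}\qbin{a}{j},$$
as claimed.\qed

\section{Proofs for paths crossing each other}\label{sec:proofs-pairs}

\subsection{The induction for pairs of paths}

Theorem~\ref{thm:pairs} is invariant under translation, so we take initial points $A_1\preceq A_2$, possibly equal, on the line $x+y=0$. Let $P$ start at $A_1$, let $Q$ start at $A_2$, and let $p$ be the smaller of their lengths. For $0\le i\le p$, both $P_i$ and $Q_i$ lie on the line $x+y=i$, so we can define $h_i$ by
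$$Q_i-P_i=(h_i,-h_i).$$
Then $h_0\ge0$ and $|h_i-h_{i-1}|\le1$, and the common vertices of $P$ and $Q$ correspond to the zeros of $h$. Consider a maximal run of zeros that includes neither $h_0$ nor $h_p$. The two paths enter it by different steps and leave it by different steps. Moreover, $P$ enters by an $E$ exactly when the preceding term is $1$, and it leaves by an $E$ exactly when the following term is $-1$. Hence $\chi$ is the number of crossings of $P$ and $Q$.

Let $B_1\preceq B_2$ and $r\ge0$. Call $(P,Q)$ an {\em $r$-pair} if one path ends at $B_1$ and the other at $B_2$, where the path assigned to $B_1$ is $P$ for odd $r$ and $Q$ for even $r$. For an $r$-pair,
\begin{equation}\label{eq:lastsign}
(-1)^rh_p\le0,\quad\text{with strict inequality if }B_1\prec B_2.
\end{equation}
Indeed, $(-1)^{r+1}h_p$ is at least $u_2-u_1$ if the path to $B_2$ has length $p$, and at least $v_1-v_2$ if the path to $B_1$ has length $p$.

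Let $W_r^{s_1,s_2}(B_1,B_2)$ be the weight of the set of $r$-pairs with $\sigma\ge r$ in which the paths assigned to $B_1$ and $B_2$ have last steps $s_1$ and $s_2$, respectively.

\begin{proposition}\label{prop:pairs}
If $r\ge0$ and $B_1\preceq B_2$, then
$$W_r^{s_1,s_2}(B_1,B_2)=g_r^{s_2}(A_1,B_2)\,g_{-r}^{s_1}(A_2,B_1).$$
\end{proposition}

\begin{proof}
For $r=0$ this follows from Lemma~\ref{lem:g}(d). Let $r\ge1$. We use induction on $r$ and, for fixed $r$, on $u_1+v_1+u_2+v_2$.

\medskip\noindent{\bf Case 1:} $u_1\le x_2$ or $v_2\le y_1$.
The right-hand side vanishes by Lemma~\ref{lem:g}(a). By Lemma~\ref{lem:signs}(a), the paths in a pair counted on the left would separate at a common vertex and meet again at a later one, which must be strictly northeast of it. This would force $u_1>x_2$ and $v_2>y_1$, so the left-hand side vanishes too.

From now on we may assume that $u_2\ge u_1>x_2\ge x_1$ and $v_1\ge v_2>y_1\ge y_2$. Thus parts (b) and (c) of Lemma~\ref{lem:g} apply to both factors.

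\medskip\noindent{\bf Case 2:} $B_1-s_1\preceq B_2$ or $B_1\preceq B_2-s_2$.
Suppose that the first relation holds. Removing the last step of the path assigned to $B_1$ either leaves $h$ unchanged or deletes $h_p$. By~\eqref{eq:lastsign} and Lemma~\ref{lem:signs}(b), the left-hand side satisfies~\eqref{eq:rec} as a function of $(B_1,s_1)$, with $(B_2,s_2)$ held fixed. So does the right-hand side, by Lemma~\ref{lem:g}(c), and we conclude by induction. If the second relation holds, we argue in the same way with $(B_2,s_2)$.

\medskip\noindent{\bf Case 3:} neither relation holds.
The failure of the first means that $s_1=N$ and $v_1=v_2$, and the failure of the second that $s_2=E$ and $u_1=u_2$. So both paths end at the same point $B=(u,v)$, and $(-1)^rh_{p-1}=1$. By Lemma~\ref{lem:signs}(c), we may replace the condition $\sigma\ge r$ with $\sigma\ge r-1$. Passing from $r$ to $r-1$ exchanges the paths assigned to $B_1$ and $B_2$. The induction on $r$ and two applications of Lemma~\ref{lem:g}(b) now give
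\begin{align*}
W_r^{N,E}(B,B)=W_{r-1}^{E,N}(B,B)&=g^N_{r-1}(A_1,B)\,g^E_{1-r}(A_2,B)\\
&=tq^u\,g^E_{r}(A_1,B)\,g^E_{1-r}(A_2,B)=g^E_r(A_1,B)\,g^N_{-r}(A_2,B).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pairs}}

Sum Proposition~\ref{prop:pairs} over $s_1$ and $s_2$. By~\eqref{eq:explicit} and the equality $y_1-y_2=x_2-x_1$, the $r$-pairs with $\sigma\ge r$ have total weight
\begin{equation}\label{eq:total}
g_r(A_1,B_2)\,g_{-r}(A_2,B_1)=f_{r,A_1,A_2,B_2,B_1}.
\end{equation}

If $A_1\prec A_2$ then $h_0\ne0$, and if $B_1\prec B_2$ then $h_p\ne0$ by~\eqref{eq:lastsign}. When one of these relations holds, Lemma~\ref{lem:signs}(d) lets us replace $\sigma\ge r$ with $\chi\ge r$. When both hold, we may also replace it with $\chi\ge r+1$. This proves Equations~\eqref{eq:switched}--\eqref{eq:B}; in~\eqref{eq:A} it does not matter which path is assigned to $B_1$, because both start at $A$.

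Finally, let $A_1=A_2=A$ and $B_1=B_2=B$, and write $H^{\ge r}=H^{\ge r}_{A\to B,A\to B}$. The case $r=0$ of~\eqref{eq:AB} is~\eqref{eq:total}. Exchanging $P$ and $Q$ negates $h$ and preserves the weight. Thus, among the pairs with a given value $\chi\ge1$, those with $\sigma=\chi$ and those with $\sigma=\chi+1$ each carry half of the weight. For $r\ge1$, counting the pairs with $\sigma\ge r+1$ by~\eqref{eq:total} gives
\begin{equation}\label{eq:consecutive}
H^{\ge r}+H^{\ge r+1}=2f_{r+1,A,A,B,B}.
\end{equation}
Since $H^{\ge r}=0$ for large $r$, the alternating sum of these equations is~\eqref{eq:AB}.\qed

\begin{thebibliography}{9}

\bibitem{Andrews} G. E. Andrews, {\it The Theory of Partitions}, Addison-Wesley, Reading, Mass., 1976.

\bibitem{part1} S. Elizalde, Counting lattice paths by crossings and major index I: the corner-flipping bijections, {\it Comb. Theory} 2 (2022), \href{https://arxiv.org/abs/2106.09878}{arXiv:2106.09878}.

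\bibitem{part2} S. Elizalde, Counting lattice paths by crossings and major index II: tracking descents via two-rowed arrays, {\it S\'em. Lothar. Combin.} 87B (2023), Art.\ 7, 36 pp. Numbering refers to \href{https://arxiv.org/abs/2112.05696}{arXiv:2112.05696}.

\bibitem{FH} J. F\"urlinger and J. Hofbauer, $q$-Catalan numbers, {\it J. Combin. Theory Ser. A} 40 (1985), 248--264.

\bibitem{Krat-nonint} C. Krattenthaler, The major counting of nonintersecting lattice paths and generating functions for tableaux, {\it Mem. Amer. Math. Soc.} 115 (1995), no.\ 552.

\bibitem{KM} C. Krattenthaler and S. G. Mohanty, On lattice path counting by major index and descents, {\it European J. Combin.} 14 (1993), 43--51.

\bibitem{Mac} P. A. MacMahon, {\it Combinatory Analysis}, Cambridge Univ. Press, 1915--1916.

\bibitem{SeoYee} S. Seo and A. J. Yee, Enumeration of partitions with prescribed successive rank parity blocks, {\it J. Combin. Theory Ser. A} 158 (2018), 12--35.

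\end{thebibliography}

\end{document}
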